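\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\D}{\Diamond}
\newcommand{\up}{{\uparrow}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Med}{\mathsf{Med}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\vw}{\operatorname{vw}}

\title{The Cluster Spectra of Logical Necessity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman's Problem 42 concerns valuations under which $\Box A$ is true exactly when all substitution instances of $A$ are true. Such valuations were recently shown not to be unique, which raises the problem of classifying their logics. We attach two invariants to such a logic: its intuitionistic fragment, and its \emph{spectrum}, which records the configurations of clusters that it permits. We determine exactly which spectra occur, and show that each occurs over every solution of Friedman's intuitionistic Problem 41. For each such pair we construct the greatest logic with those invariants. In particular, every solution of Problem 41 lifts to continuum many solutions of Problem 42. The proof rests on a structural theorem: the frames of any solution are closed under a product operation.
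\end{abstract}

\maketitle

\section{Introduction}

A sentence is logically necessary, on one traditional account, when every sentence of its form is true. McKinsey \cite{McK} turned this account into a semantics. In its purest version we ask for a Boolean valuation $v$ of the propositional modal language such that
\begin{equation}\tag{$\dagger$}
v(\Box A)=1 \iff v(\sigma A)=1\text{ for every substitution }\sigma .
\end{equation}
This is not a recursive definition, as $\sigma A$ may be far more complex than $\Box A$. Problem 42 on Friedman's list \cite{Fri} asks whether $(\dagger)$ can be satisfied, and whether the values of the letters then determine $v$. We call the set $\Lambda_v=\{A\mid v(\Box A)=1\}$ a \emph{solution}. Problem 41 is the intuitionistic counterpart. Following Prucnal \cite{Pru}, we take its solutions to be the structurally complete intermediate logics with the disjunction property.

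Prucnal solved the existence part of both problems using Medvedev's logic. Bacon and Fine \cite{BF} gave another proof, and conjectured uniqueness for Problem 42. Feng and Zhang \cite{FZ} have now refuted that conjecture, and uniqueness also fails for Problem 41 \cite{NU}. What remains is to understand which solutions there are. This paper formulates and settles two parts of that problem. Does non-uniqueness persist once we fix an \emph{arbitrary} solution of Problem 41 as the intuitionistic fragment? And what freedom is there in the feature that intuitionistic formulas cannot see, namely the clusters of mutually accessible worlds?

\subsection*{Spectra}
A \emph{pattern} is a finite poset whose non-maximal elements carry weights of at least $2$. It describes a configuration of clusters, together with their sizes. The \emph{spectrum} of a solution is the class of patterns that it permits. A \emph{reduct} of a pattern is obtained by forgetting, merging and shrinking clusters. Precise definitions appear in Section~\ref{sec:patterns}.

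\begin{main}
Let $L$ be a structurally complete intermediate logic with the disjunction property, and let $\Q$ be a class of patterns. There is a solution with intuitionistic fragment $L$ and spectrum $\Q$ if and only if $\Q$ is non-empty and closed under disjoint unions and reducts. In that case there is a greatest such solution.
\end{main}

\subsection*{Working over an unknown logic}
The difficulty is that $L$ is given only abstractly. We have no description of its frames, and cannot assume that it has the finite model property. We therefore extract the structure that we need from $(\dagger)$ itself. It turns out that every solution allows two of its frames to be multiplied. We can then adjoin clusters as a separate factor, without ever inspecting the frames of $L$.

\subsection*{Contributions}
\begin{itemize}
\item We prove that the frames of every solution are closed under products (Theorem~\ref{thm:product}).
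\item We characterize the spectra of solutions, and construct the greatest solution with given invariants (Theorems~\ref{thm:spectrum} and~\ref{thm:greatest}).
\item We embed the power set of $\mathbb N$ into the solutions over each $L$, and show that there is a greatest solution refuting the Grzegorczyk axiom (Section~\ref{sec:consequences}).
\end{itemize}
We do not obtain a list of all solutions: we make no claim that the two invariants determine a solution. Section~\ref{sec:conclusions} states the questions that we leave open.

\section{Substitutional Necessity}

We first fix our conventions, and then replace $(\dagger)$ by two conditions on a logic. Standard facts about modal logic may be found in \cite{CZ}.

\subsection{Logics and Frames}

The language has countably infinitely many letters, and $\D=\neg\Box\neg$. A \emph{logic} is a consistent normal extension of $\mathsf{S4.1}$, that is, of $\mathsf{S4}$ with the axiom $\D\Box s\vee\D\Box\neg s$. A formula is \emph{consistent} in $\Lambda$ if its negation is not in $\Lambda$.

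In a preorder we read $x\le y$ as `$x$ sees $y$'. A point is \emph{final} if it sees only itself. A \emph{frame} is a non-empty preorder in which every point sees a final point, together with a Boolean algebra of \emph{admissible} sets that is closed under the down-closure operation $\D$. Every logic is the logic of its canonical frame, which is a frame in this sense. Note that $\Box\D c$ holds at a point just when $c$ holds at all the final points that it sees.

A set of the form $\D a$, with $a$ admissible, is \emph{closed}. A Boolean combination of closed sets is \emph{skeletal}. Keeping only the skeletal sets of $F$ gives a frame $F^s$, and $F$ is \emph{skeletal} if $F=F^s$. A substitution is \emph{modalized} if its values are Boolean combinations of formulas $\Box A$. The \emph{skeleton} of a logic is
\[
\Lambda^s=\{A\mid \tau A\in\Lambda\text{ for every modalized }\tau\}.
\]
The values of modalized formulas are skeletal, and any finitely many skeletal sets arise in this way. Hence, if $\Lambda$ is the logic of a class of frames $F$, then $\Lambda^s\supseteq\Lambda$ is the logic of the frames $F^s$. We call $\Lambda$ \emph{skeletal} if $\Lambda=\Lambda^s$. Such a logic is the logic of its skeletal frames.

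\subsection{A Criterion}

The modal disjunction property and structural completeness can be stated as follows.
\begin{itemize}
\item[(DP)] If $C_1,\dots,C_k$ are consistent, so is $\D C_1\wedge\dots\wedge\D C_k$.
\item[(SC)] If $\Box B\wedge C$ is consistent, there is a $\sigma$ with $\sigma B\in\Lambda$ and $\sigma C$ consistent.
\end{itemize}
The next result is the modal analogue of Prucnal's reading of Problem 41.

\begin{prop}\label{prop:criterion}
The solutions are exactly the logics satisfying \textup{(DP)} and \textup{(SC)}. Each of them is $\Lambda_v$ for exactly one $v$ satisfying $(\dagger)$ with any prescribed values on the letters.
\end{prop}

\begin{proof}
Let $v$ satisfy $(\dagger)$, and let $\Lambda=\Lambda_v$. Then $\Lambda$ consists of the formulas all of whose instances are true. It is thus consistent, and closed under substitution, modus ponens and necessitation. The axioms of $\mathsf{S4}$ are immediate from $(\dagger)$. Moreover,
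\begin{equation}\label{eq:poss}
v(\D C)=1\iff C\text{ is consistent}\iff\text{some instance of $C$ is true.}
\end{equation}
Substituting $\top$ for all letters makes any $A$ equivalent in $\mathsf{S4}$ to $\top$ or $\bot$. So $\Box A$ or $\Box\neg A$ is consistent, and $\Lambda$ contains $\mathsf{S4.1}$. Both (DP) and (SC) follow at once from \eqref{eq:poss}.

Conversely, let $\Lambda$ satisfy (DP) and (SC). Let $v$ be the Boolean valuation with the prescribed values on letters and with $v(\Box A)=1$ iff $A\in\Lambda$. This is the only candidate.

We use the following construction twice. Let $\Sigma$ be the set of subformulas of some formula, let $t:\Sigma\to\{0,1\}$ respect the Boolean connectives, and let $\sigma$ be a substitution. Suppose that, for every $\Box B\in\Sigma$,
\[
t(\Box B)=1\iff\sigma B\in\Lambda,\qquad\text{and}\qquad t(\Box B)=1\implies t(B)=1.
\]
Take a fresh letter $e$, read $t(s)$ as $\top$ or $\bot$, and put
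\[
E=\D\neg e\wedge\bigwedge_{t(\Box B)=0}\D(\neg\sigma B\wedge\Box e),
\qquad
\sigma's=(E\wedge t(s))\vee(\neg E\wedge\sigma s).
\]
Each conjunct of $E$ is $\D$ applied to a consistent formula. In the canonical model the points refuting $E$ form an up-set, on which $\sigma'$ agrees with $\sigma$. We claim that at a point of $E$ the formula $\sigma'A$ has value $t(A)$, for all $A\in\Sigma$. The only interesting case of the induction is $A=\Box B$. If $t(\Box B)=1$, then $\sigma'B$ holds on $E$ by the induction hypothesis, and off $E$ because $\sigma B\in\Lambda$. If $t(\Box B)=0$, our point sees one satisfying $\neg\sigma B\wedge\Box e$. That point refutes $E$, so it refutes $\sigma'B$.

We now show by induction on $A$ that $A\in\Lambda$ implies $v(A)=1$. Apply the construction to the subformulas of $A$, with $t=v$ and $\sigma$ the identity; the induction hypothesis supplies the second assumption. By (DP) some point satisfies $E$. It also satisfies $\sigma'A\in\Lambda$, so $v(A)=1$.

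Finally, suppose $A\notin\Lambda$. Let $t$ give the values of the subformulas of $A$ at a canonical point refuting $A$. Apply (SC) to $\Box\bigwedge_{t(\Box B)=1}B\wedge\bigwedge_{t(\Box B)=0}\D\neg B$. The resulting $\sigma$ meets the assumptions of the construction, so $E\to\neg\sigma'A$ is in $\Lambda$ and hence true under $v$. As $v(E)=1$ by the definition of $v$, we get $v(\sigma'A)=0$. This proves $(\dagger)$.
\end{proof}

The link with Problem 41 is provided by three published results, which we use only to translate our theorems.
\begin{enumerate}
\item $\Lambda^s$ is the least extension of $\Lambda$ containing the Grzegorczyk axiom, and it has the same intuitionistic fragment as $\Lambda$. Taking fragments is an order isomorphism between skeletal logics and intermediate logics (the Blok--Esakia theorem \cite[\S9.6]{CZ}).
\item This isomorphism preserves and reflects the disjunction property \cite[Ch.~15]{CZ}.
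\item It preserves and reflects structural completeness \cite[\S5.4]{Ryb}.
\end{enumerate}
Thus the solutions of Problem 41 correspond to the \emph{skeletal} solutions, and fixing the intuitionistic fragment amounts to fixing the skeleton.

\section{Products}

In this section we show that $(\dagger)$ forces two axiom schemes. These let us treat a model as the product of two parts, which are distinguished by a formula at the final points.

\subsection{Joins}

For a formula $c$ write $K^+=\Box\D c$ and $K^-=\Box\D\neg c$. These define disjoint up-sets, which between them contain all final points.

\begin{defi}
A logic \emph{has joins} if it contains all formulas
\begin{gather}
\tag{R}\bigwedge_{j}\D(K^+\wedge A_j)\to\D\Bigl(K^+\wedge\bigwedge_j\D A_j\Bigr),\\
\tag{J}\D(K^+\wedge\Pi^+)\wedge\D(K^-\wedge\Pi^-)\to\D(\Pi^+\wedge\Pi^-),
\end{gather}
where $j$ ranges over a non-empty finite set, and $\Pi^\pm$ is any Boolean combination of formulas of the form $\D(K^\pm\wedge A)$.
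\end{defi}

Fix a finite set of formulas, and let the \emph{$\pm$-view} of a point consist of those $A$ in the set for which the point satisfies $\D(K^\pm\wedge A)$. Then (R) says that a point with non-empty $+$-view sees a $K^+$-point with the same $+$-view. Replacing $c$ by $\neg c$ gives the same for $-$. Scheme (J) says that a point which sees $u\models K^+$ and $u'\models K^-$ also sees a point with the $+$-view of $u$ and the $-$-view of $u'$.

\begin{lem}\label{lem:joins}
Every solution has joins. If $\Lambda^s$ has joins then so does $\Lambda$.
\end{lem}

\begin{proof}
We first explain how to glue substitutions $\sigma_1,\dots,\sigma_n$, on any given finite set of letters. Choose satisfiable Boolean formulas $e_1,\dots,e_n$ in fresh letters that partition $\top$. Put $E_i=\Box\D e_i$ and $\tau s=\bigvee_i(E_i\wedge\sigma_is)$. The $E_i$ are disjoint up-sets containing all final points between them, and $\tau A$ agrees with $\sigma_iA$ on $E_i$. If $\sigma_iA$ is consistent then so is $E_i\wedge\tau A$, since we may substitute constants that make $e_i$ true.

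Now let $\Lambda=\Lambda_v$. Both schemes are closed under substitution, so it suffices to show that their instances are true under $v$.

For (R), suppose that each $K^+\wedge A_j$ is consistent. By (SC) there are $\sigma_j$ with $\sigma_j\D c\in\Lambda$ and $\sigma_jA_j$ consistent. Glue them to $\tau$. All final points satisfy $\tau c$, so $\tau K^+\in\Lambda$, and each $\tau A_j$ is consistent. Hence $v(\tau(K^+\wedge\bigwedge_j\D A_j))=1$, and \eqref{eq:poss} gives the consequent.

For (J), let $K^+\wedge\Pi^+$ hold at a canonical point $u$, and take views relative to the formulas $A$ that occur in $\Pi^+$ and $\Pi^-$. By (SC) there is a $\sigma_1$ such that $\sigma_1\D c\in\Lambda$, and such that $\sigma_1A$ is consistent exactly when $A$ is in the $+$-view of $u$. Choose $\sigma_2$ symmetrically for $K^-\wedge\Pi^-$, and glue. The final points satisfying $\tau c$ are those in $E_1$, so $\tau K^+$ is equivalent to $E_1$. Thus $v(\tau\D(K^+\wedge A))=1$ exactly when $A$ is in the $+$-view of $u$, and so $v(\tau\Pi^+)=1$. Likewise $v(\tau\Pi^-)=1$, and \eqref{eq:poss} gives the consequent.

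For the last claim, replacing $c$ by $\Box c$ and each $A$ by $\D A$ changes neither scheme up to equivalence. So every instance is equivalent to a modalized substitution instance of an instance.
\end{proof}

\subsection{The Product of Two Frames}

Given a frame $F$, let $F^+$ be its preorder with a new top element $\varnothing$.

\begin{defi}
The frame $F\circledast G$ has the points of $F^+\times G^+$ other than $(\varnothing,\varnothing)$, with the product order. The \emph{axes} are $F\times\{\varnothing\}$ and $\{\varnothing\}\times G$, and the other points are \emph{mixed}. A set is admissible if its traces on the axes are admissible, and its mixed part is a finite union of rectangles $a\times b$ with $a$ and $b$ skeletal.
\end{defi}

Admissible sets are closed under $\D$, because $\D(a\times b)=\D a\times\D b$ and $\D(a\times\{\varnothing\})=\D a\times G^+$. The axes are generated subframes, which we identify with $F$ and $G$. The same two equations show that
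\begin{equation}\label{eq:skel}
(F\circledast G)^s=F^s\circledast G^s.
\end{equation}

\begin{defi}
A logic $\Lambda$ \emph{covers} a frame $F$ if, whenever $\Box B\wedge C$ is satisfiable in $F$, there is a $\sigma$ with $\sigma B\in\Lambda$ and $\sigma C$ consistent in $\Lambda$.
\end{defi}

Taking $B=\top$ shows that a frame covered by $\Lambda$ validates $\Lambda$. A solution covers all of its frames. Conversely, if the logic of a class of frames covers each member of the class, then it satisfies (SC).

\begin{lem}\label{lem:cover}
Let $\Lambda$ satisfy \textup{(DP)} and have joins. If $\Lambda$ covers $F$ and $G$, then it covers $F\circledast G$.
\end{lem}

\begin{proof}
Let $\Box B\wedge C$ hold at a point $w_0$ of a model on $F\circledast G$. If $w_0$ is on an axis there is nothing to prove, so let $w_0=(x_0,y_0)$ be mixed. Let $\Sigma$ be the set of subformulas of $\Box B\wedge C$, and let $\Sigma(w)$ consist of those true at $w$.

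\emph{Types.} Choose a finite family of admissible subsets of $F$, and one of $G$. They should contain the traces on the axes of the truth sets of formulas in $\Sigma$. They should also contain enough closed sets that, at a mixed point, $\Sigma(x,y)$ depends only on which of the chosen closed sets contain $x$ and $y$. Let $\tp(x)$ record the chosen sets that contain $x$, and let $\vw(x)=\{\tp(x')\mid x\le x'\}$. A closed set contains $x$ iff it contains a point that $x$ sees. Therefore:
\begin{itemize}
\item $\Sigma(x,\varnothing)$ is determined by $\tp(x)$, and $\Sigma(\varnothing,y)$ by $\tp(y)$;
\item $\Sigma(x,y)$ is determined by $(\tp(x),\tp(y))$, and also by $(\vw(x),\vw(y))$.
\end{itemize}
Introduce a letter for each chosen set. Then $\tp(x)$ is expressed by a conjunction of literals, and $\vw(x)$ by a conjunction of formulas $\D t$ and $\neg\D t$. Let $B_F$ be the finite disjunction of the formulas $\tp(x)\wedge\vw(x)$ for $x\ge x_0$. As $\Lambda$ covers $F$, there is a $\sigma_F$ with $\sigma_FB_F\in\Lambda$ and $\sigma_F\vw(x_0)$ consistent. Choose $\sigma_G$ in the same way.

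\emph{Matching.} Form $K^\pm$ from a fresh letter $c$, and work in the canonical model of $\Lambda$. The \emph{type} of a $K^+$-point is the unique $t$ for which it satisfies $\sigma_Ft$. For any point $z$, let $\vw^+(z)$ be the set of types of the $K^+$-points that it sees. Use $\sigma_G$ to define the types of $K^-$-points and $\vw^-(z)$. Call $z$ \emph{mixed} if it satisfies neither $K^+$ nor $K^-$; equivalently, both of its views are non-empty. We say that
\begin{itemize}
\item a $K^+$-point $z$ \emph{matches} $(x,\varnothing)$ if it has type $\tp(x)$ and $\vw^+(z)=\vw(x)$, and symmetrically for $K^-$-points;
\item a mixed point $z$ \emph{matches} $(x,y)$ if $\vw^+(z)=\vw(x)$ and $\vw^-(z)=\vw(y)$.
\end{itemize}
Every $z$ matches some $w\ge w_0$. For $K^\pm$-points this holds because $\sigma_FB_F$ and $\sigma_GB_G$ are in $\Lambda$, and for mixed points it then follows from (R). Put $\ell(z)=\Sigma(w)$. By the two observations above, this does not depend on the choice of $w$, and the fibres of $\ell$ are definable. We claim that whenever $z$ matches $w$,
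\begin{equation}\label{eq:bisim}
\{\ell(z')\mid z\le z'\}=\{\Sigma(w')\mid w\le w'\}.
\end{equation}
The labels of the $K^\pm$-points above $z$ are the sets $\Sigma(w')$ for $w'\ge w$ on an axis, since both are read off from the views. This leaves the mixed points, so let $w=(x,y)$.

Let $z'\ge z$ be mixed. By (R), it sees a $K^+$-point $u$ and a $K^-$-point $u'$ with the same respective views as $z'$. If these match $(x'',\varnothing)$ and $(\varnothing,y'')$, then $z'$ matches $(x'',y'')$. The types of $u$ and $u'$ lie in $\vw(x)$ and $\vw(y)$, so they are the types of some $x'\ge x$ and $y'\ge y$. Hence $\ell(z')=\Sigma(x'',y'')=\Sigma(x',y')$.

Conversely, let $(x',y')\ge w$ be mixed. Then $z$ sees a $K^+$-point $u$ of type $\tp(x')$ and a $K^-$-point $u'$ of type $\tp(y')$. Let them match $(x'',\varnothing)$ and $(\varnothing,y'')$. By (J), some $z'\ge z$ matches $(x'',y'')$, and $\ell(z')=\Sigma(x'',y'')=\Sigma(x',y')$. This proves \eqref{eq:bisim}.

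\emph{The substitution.} Let $\sigma s$ define the set $\{z\mid s\in\ell(z)\}$. By \eqref{eq:bisim} and induction on $A\in\Sigma$, we have $z\models\sigma A$ iff $A\in\ell(z)$. As $B$ holds at all $w\ge w_0$, we get $\sigma B\in\Lambda$. Since $c$ is fresh, both $K^+\wedge\sigma_F\vw(x_0)$ and $K^-\wedge\sigma_G\vw(y_0)$ are consistent. By (DP) and (J), some point matches $w_0$, and it satisfies $\sigma C$.
\end{proof}

Combining Lemmas~\ref{lem:joins} and~\ref{lem:cover}, we obtain our first result.

\begin{thm}\label{thm:product}
If $F$ and $G$ validate a solution, then so does $F\circledast G$.
\end{thm}

\section{Patterns of Clusters}\label{sec:patterns}

We now turn to the second invariant. Each pattern gives a finite frame, and a formula that detects the pattern. We will show that a solution admits the frame as soon as it is consistent with the formula.

\subsection{Patterns and Their Frames}

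\begin{defi}
A \emph{pattern} is a non-empty finite poset $P$ with positive integer weights $|p|$, such that $|p|=1$ iff $p$ is maximal. We call $P$ a \emph{reduct} of $Q$ if there is a partial surjection $f:Q\rightharpoonup P$, defined on all maximal elements, such that
\[
f[\up q]=\up f(q)\quad\text{and}\quad|f(q)|\le|q|\qquad\text{for all }q\in\operatorname{dom}f.
\]
A class of patterns is \emph{closed} if it is non-empty and closed under finite disjoint unions and reducts.
\end{defi}

Such an $f$ is monotone and sends maximal elements to maximal elements, and these maps compose. The one-point pattern is a reduct of every pattern, so a closed class contains all antichains.

The frame $\M(P)$ has points $(U,i)$, where $U$ is a non-empty up-set of $P$. The index $i$ ranges over $0\le i<|p|$ if $U=\up p$, and is $0$ otherwise. We put $(U,i)\le(U',i')$ iff $U\supseteq U'$, and all subsets are admissible. We often omit the index. Thus each $p$ contributes a cluster of size $|p|$, and all other clusters are singletons. The cone above $(U,i)$ is $\M(U)$. When $P$ is an antichain, $\M(P)$ is a \emph{Medvedev frame}.

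\begin{defi}
The \emph{spectrum} $\Sp(\Lambda)$ is the class of patterns $P$ such that $\M(P)$ validates $\Lambda$.
\end{defi}

The frames $\M(Q)$ contribute nothing new to the skeleton.

\begin{lem}\label{lem:medvedev}
$\M(Q)^s$ validates the logic of the Medvedev frames.
\end{lem}

\begin{proof}
The logic of $\M(Q)^s$ is that of the poset of non-empty up-sets of $Q$. We exhibit this poset as a p-morphic image of the Medvedev frame on $Q\times\{0,1\}$. Fix a maximal $q^*\ge q$ for each $q$. For non-empty $S\subseteq Q\times\{0,1\}$, let $h(S)$ be the largest up-set contained in
\[
g(S)=\{q^*\mid(q,i)\in S\text{ for some }i\}\cup\{q\mid(q,0),(q,1)\in S\}.
\]
Then $h(S)$ is non-empty, $h$ is monotone, and the root is sent to $Q$. Let $U\subseteq h(S)$ be a non-empty up-set. Let $S'\subseteq S$ contain both copies of each non-maximal $q\in U$, and, for each maximal $r\in U$, one pair $(q,i)\in S$ with $q^*=r$. An element outside $U$ has at most one copy in $S'$. Hence $g(S')=U$, and so $h(S')=U$.
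\end{proof}

\subsection{Detecting a Pattern}

Fix a pattern $P$. For its maximal elements $p$, choose satisfiable Boolean formulas $c_p$ that partition $\top$; these are the \emph{colours}. For non-maximal $p$ and $i<|p|$ take further letters $s_{p,i}$. The \emph{marker} $m_{p,i}$ says that $s_{p,i}$ is true and the other such letters are false. Put $m_p=\bigvee_im_{p,i}$.

For maximal $p$ let $\gamma_p=\lambda_p=\Box c_p$. For non-maximal $p$ let $\lambda_p=m_p$ and, by downward recursion,
\[
\gamma_p=m_p\wedge\bigwedge_{r\notin\up p}\Box\neg\lambda_r\wedge\Box\Bigl(m_p\to\bigwedge_{i<|p|}\D m_{p,i}\wedge\bigwedge_{r>p}\D\gamma_r\Bigr).
\]
Let $\delta(P)=\bigwedge_{p\in P}\D\gamma_p$. In any model, put $U(z)=\{p\mid z\models\D\gamma_p\}$. The following facts are immediate.
\begin{itemize}
\item $U(z)$ is a non-empty up-set of $P$.
\item If $z$ is final and has colour $c_p$, then $U(z)=\{p\}$.
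\item If $z\models\gamma_p$ with $p$ non-maximal, then $U(z)=\up p$, and every $m_p$-point above $z$ satisfies $\gamma_p$.
\end{itemize}
We shall need one more scheme. It ranges over all patterns $P$ and their non-empty up-sets $U$:
\begin{equation}\tag{H}
\bigwedge_{p\in U}\D\gamma_p\to\D\Bigl(\bigwedge_{p\in U}\D\gamma_p\wedge\bigwedge_{r\notin U}\neg\D\gamma_r\Bigr).
\end{equation}
In words, if $U\subseteq U(z)$ then $z$ sees a point $z'$ with $U(z')=U$.

\begin{lem}\label{lem:reduct}
If $P$ is a reduct of $Q$, then $\delta(P)$ is satisfiable in $\M(Q)$. Moreover, each $\gamma_p$ is satisfiable in $\M(\up p)$.
\end{lem}

\begin{proof}
Let $f$ witness the reduct. Give the final point $\{q\}$ the colour $c_{f(q)}$. If $f(q)=p$ is non-maximal, place each marker $m_{p,i}$ at one point of the cluster of $q$; there is room because $|p|\le|q|$. Place no other markers.

We show by downward induction on $p$ that every $m_p$-point satisfies $\gamma_p$. Such a point lies in the cluster of some $q$ with $f(q)=p$. If it sees a $\lambda_r$-point, then $r\in f[\up q]=\up p$. It sees every $m_{p,i}$ within its own cluster. For $r>p$ there is a $q'\ge q$ with $f(q')=r$. If $r$ is non-maximal, the cluster of $q'$ contains an $m_r$-point, which satisfies $\gamma_r$. If $r$ is maximal, every final point above that cluster satisfies $\gamma_r$. This completes the induction, and surjectivity of $f$ gives $\delta(P)$ at the root. For the second claim take $f$ to be the identity.
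\end{proof}

\begin{lem}\label{lem:coverM}
If a logic $\Lambda$ contains \textup{(H)} and $\delta(P)$ is consistent, then $\Lambda$ covers $\M(P)$.
\end{lem}

\begin{proof}
On the canonical model define $\varphi(z)=(U(z),i)$. Here $i$ is the index with $z\models m_{p,i}$, if $U(z)=\up p$ with $p$ non-maximal and there is such an index; otherwise $i=0$. This is a monotone map to $\M(P)$ with definable fibres.

Let $(U,i)$ be a point of $\M(P)$ with $U\subseteq U(z)$. If $U=\up p$ with $p$ non-maximal, then $z$ sees a $\gamma_p$-point, which sees an $m_{p,i}$-point, and $\varphi$ sends the latter to $(U,i)$. Otherwise $i=0$, and (H) supplies a preimage above $z$. So $\varphi$ is a p-morphism, and it is surjective because $\delta(P)$ is consistent. Consequently, for every model on $\M(P)$ there is a $\sigma$ such that $z\models\sigma A$ iff $\varphi(z)\models A$. In particular, $\M(P)$ validates $\Lambda$.

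Now suppose that $\Box B\wedge C$ holds at $(U,i)$ in some model, so that $B$ holds throughout $\M(U)$. By Lemma~\ref{lem:reduct}, the formula $\delta(U)$ of the pattern $U$ is satisfiable in $\M(U)$, and hence consistent. Applying the previous paragraph to $U$ gives the required $\sigma$.
\end{proof}

\subsection{The Spectrum of a Solution}

Scheme (H) holds in solutions because unwanted clusters can be erased by a substitution, and erasing them creates no new ones.

\begin{lem}\label{lem:H}
Every solution contains \textup{(H)}.
\end{lem}

\begin{proof}
Let $\Lambda=\Lambda_v$. Fix a substitution, and write $A'$ for the corresponding instance of $A$. Suppose that $v$ makes the antecedent of $(\mathrm H)'$ true, so that $\gamma'_p$ is consistent for each $p\in U$. By \eqref{eq:poss}, it suffices to find a $\tau$ such that $\tau\gamma'_p$ is consistent for $p\in U$ and $\tau\gamma'_r$ is inconsistent for $r\notin U$.

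Let $N=\Box\bigwedge_{r\notin U}\neg\gamma'_r$. For $p\in U$, the formula $\gamma'_p$ holds at some canonical point of $N$. Indeed, if $p$ is non-maximal any $\gamma'_p$-point will do, and if $p$ is maximal any final one will. Fix a final point $a$ in $N$, and put
\[
\tau s=(N\wedge s)\vee(\neg N\wedge a(s)),
\]
where $a(s)$ is $\top$ or $\bot$ according to the value of $s$ at $a$. On the up-set $N$ we have $\tau A\leftrightarrow A$. Hence $\tau\gamma'_p$ is consistent for $p\in U$, and $\tau\gamma'_r$ fails on $N$ for $r\notin U$.

A final point outside $N$ satisfies $\tau A$ iff $a$ satisfies $A$. So every final point satisfies $\tau c'_p$ for some $p\in U$, and $\tau\gamma'_r$ is inconsistent for maximal $r\notin U$.

Finally, suppose that $z\models\tau\gamma'_r$ for a non-maximal $r\notin U$. All $\tau m'_r$-points above $z$ satisfy $\tau\gamma'_r$. They therefore lie outside $N$, where each $\tau s$ is constant. Among them choose $y$ satisfying as many as possible of the formulas $\tau\Box A$, where $\Box A$ is a subformula of some $m'_{r,i}$. Every $\tau m'_r$-point above $y$ agrees with $y$ on these formulas and on each $\tau s$, and hence on each $\tau m'_{r,i}$. This is impossible, because $y$ sees both a $\tau m'_{r,0}$-point and a $\tau m'_{r,1}$-point.
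\end{proof}

\begin{thm}\label{thm:spectrum}
Let $\Lambda$ be a solution. Then $P\in\Sp(\Lambda)$ iff $\delta(P)$ is consistent in $\Lambda$, and $\Sp(\Lambda)$ is closed.
\end{thm}

\begin{proof}
The equivalence follows from Lemmas~\ref{lem:reduct}--\ref{lem:H}. For the one-point pattern, $\delta$ is a theorem, so the spectrum is non-empty. It is closed under reducts by Lemma~\ref{lem:reduct}. Let $P,Q\in\Sp(\Lambda)$. Each formula $\gamma_p$ of $P\sqcup Q$ is satisfiable in $\M(\up p)$, which is a generated subframe of $\M(P)$ or of $\M(Q)$. So each is consistent, and $\delta(P\sqcup Q)$ is consistent by (DP).
\end{proof}

In particular, every solution is valid on all Medvedev frames.

\section{Classification}

We can now prove the converse of Theorem~\ref{thm:spectrum} over an arbitrary skeletal solution. The frames we use are products $T\circledast\M(Q)$, in which $T$ supplies the skeleton and $Q$ supplies the clusters. The main point is that no valuation can make $T$ imitate a proper cluster.

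\subsection{The Greatest Solution with Given Invariants}

\begin{lem}\label{lem:frames}
Let $T$ be a skeletal frame validating \textup{(R)}, and let $Q$ be a pattern.
\begin{enumerate}
\item $T\circledast\M(Q)$ validates \textup{(H)}.
\item If $\delta(P)$ is satisfiable in $T\circledast\M(Q)$, then $P$ is a reduct of the disjoint union of $Q$ with an antichain.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $P$ and a model on $T\circledast\M(Q)$. Define a partial map $f:Q\rightharpoonup P$ as follows. For maximal $q$, let $f(q)=p$ if the final point $(\varnothing,\{q\})$ has colour $c_p$. For non-maximal $q$ and $p$, let $f(q)=p$ if the cluster $(\varnothing,\up q)$ contains a $\gamma_p$-point and an $m_{p,i}$-point for every $i<|p|$. In both cases $U(\varnothing,\up q)=\up p$ and $|p|\le|q|$; in particular, $f$ is well defined. We claim that
\begin{equation}\label{eq:U}
U(x,W)=f[W]\cup\{p\text{ maximal}\mid x\text{ sees a final point of $T$ with colour }c_p\},
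\end{equation}
where a coordinate equal to $\varnothing$ contributes nothing.

The inclusion $\supseteq$ is clear, and so is $\subseteq$ for maximal elements. Suppose that $(x,W)$ sees a point $z\models\gamma_p$ with $p$ non-maximal. By \eqref{eq:skel}, each proper cluster on the axis $\M(Q)$ is a skeletal set, and outside these clusters every admissible set agrees with a skeletal one. So there are finitely many closed sets which determine whether a point lies in any given such cluster and, if it lies in none, which markers it satisfies. Among the $m_p$-points above $z$, choose $y$ lying in as few of these closed sets as possible. Every $m_p$-point above $y$ lies in exactly the same ones. But $y\models\gamma_p$, so these points include an $m_{p,i}$-point for each $i<|p|$, and $|p|\ge2$. Hence they all lie in a single proper cluster $(\varnothing,\up q)$. Then $q\in W$ and $f(q)=p$, which proves \eqref{eq:U}. In particular, $f[\up q]=\up f(q)$ for all $q\in\operatorname{dom}f$.

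For (1), let $U\subseteq U(x,W)$ be a non-empty up-set. Let $W'$ be the up-set generated by the $q\in W$ with $f(q)\in U$, so that $f[W']=f[W]\cap U$. Let $S$ be the set of maximal $p\in U$ whose colour occurs at a final point above $x$. If $S$ is empty, put $x'=\varnothing$. Otherwise apply (R) in $T$, with $c=\bigvee_{p\in S}c_p$, to obtain $x'\ge x$ whose final points have exactly the colours in $S$. By \eqref{eq:U}, $(x',W')$ is a point above $(x,W)$ with $U(x',W')=U$.

For (2), equation \eqref{eq:U} shows that the image of $f$ contains every non-maximal element of $P$. Adjoin to $Q$ an isolated point for each maximal element of $P$, and extend $f$ accordingly.
\end{proof}

\begin{thm}\label{thm:greatest}
Let $\Lambda_0$ be a skeletal solution and $\Q$ a closed class of patterns. Let $\T$ be any class of skeletal frames that is closed under $\circledast$ and has logic $\Lambda_0$. Let $\Lambda=\Lambda(\Lambda_0,\Q)$ be the logic of the frames
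\[
T\circledast\M(Q)\qquad(T\in\T,\ Q\in\Q).
\]
Then $\Lambda$ is a solution, $\Lambda^s=\Lambda_0$, and $\Sp(\Lambda)=\Q$. Moreover, $\Lambda$ contains every solution $\Lambda'$ with $\Lambda'^s\subseteq\Lambda_0$ and $\Sp(\Lambda')\supseteq\Q$.
\end{thm}

By Theorem~\ref{thm:product} and \eqref{eq:skel}, we may always take $\T$ to be the class of all skeletal frames of $\Lambda_0$. The last clause shows that $\Lambda$ does not depend on this choice.

\begin{proof}
\emph{The skeleton.} By \eqref{eq:skel}, $\Lambda^s$ is the logic of the frames $T\circledast\M(Q)^s$. Each $T\in\T$ is a generated subframe of one of these, so $\Lambda^s\subseteq\Lambda_0$. The solution $\Lambda_0$ is valid on Medvedev frames, and hence on $\M(Q)^s$ by Lemma~\ref{lem:medvedev}. By Theorem~\ref{thm:product} it is valid on $T\circledast\M(Q)^s$. Thus $\Lambda^s=\Lambda_0$.

\emph{The disjunction property.} Let $C_i$ be satisfiable in $T_i\circledast\M(Q_i)$, for $1\le i\le k$. Put $T=T_1\circledast\dots\circledast T_k$ and $Q=Q_1\sqcup\dots\sqcup Q_k$. The given frames are disjoint generated subframes of $T\circledast\M(Q)$, and their admissible sets remain admissible there. So the $k$ valuations extend to a single one. Any choice of one point from each subframe has a common predecessor, and therefore $\bigwedge_i\D C_i$ is satisfiable.

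\emph{Structural completeness.} We first show that $\Lambda$ covers each $T\in\T$. If $\Box B\wedge C$ is satisfiable in $T$, then (SC) for $\Lambda_0$ gives a $\sigma$ with $\sigma B\in\Lambda^s$ and $\neg\sigma C\notin\Lambda^s$. There is then a modalized $\tau$ with $\neg\tau\sigma C\notin\Lambda$, and $\tau\sigma B\in\Lambda$ as required.

Next, $T$ validates (R) by Lemma~\ref{lem:joins}, so $\Lambda$ contains (H) by Lemma~\ref{lem:frames}(1). For $Q\in\Q$ the formula $\delta(Q)$ is consistent by Lemma~\ref{lem:reduct}, so $\Lambda$ covers $\M(Q)$ by Lemma~\ref{lem:coverM}. Since $\Lambda^s$ is a solution, $\Lambda$ has joins. By Lemma~\ref{lem:cover}, $\Lambda$ covers each $T\circledast\M(Q)$. It therefore satisfies (SC), and is a solution by Proposition~\ref{prop:criterion}.

\emph{The spectrum.} Clearly $\Q\subseteq\Sp(\Lambda)$. If $P\in\Sp(\Lambda)$, then $\delta(P)$ is satisfiable in some $T\circledast\M(Q)$. As $\Q$ is closed, Lemma~\ref{lem:frames}(2) gives $P\in\Q$.

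\emph{Maximality.} Given such a $\Lambda'$, each $T\in\T$ validates it because $\Lambda'\subseteq\Lambda'^s\subseteq\Lambda_0$, and so does $\M(Q)$ for each $Q\in\Q$. By Theorem~\ref{thm:product} so does their product.
\end{proof}

The Main Theorem follows from Theorems~\ref{thm:spectrum} and~\ref{thm:greatest}, taking $\Lambda_0$ to be the skeletal solution that corresponds to $L$.

\subsection{Two Consequences}\label{sec:consequences}

We first count the solutions over a fixed fragment. For $n\ge1$ let $Q_n$ be the pattern on $\{\mathrm{bot},0,\dots,n,\mathrm{top}\}$ in which $\mathrm{bot}$ is least, $\mathrm{top}$ is greatest, and $i$ lies strictly below $j$ iff $j-i\ge2$. Thus two elements are incomparable iff they are consecutive integers. The elements $0$ and $n$ have weight $3$, and the other non-maximal elements have weight $2$.

\begin{cor}
Let $L$ be a structurally complete intermediate logic with the disjunction property. The power set of $\mathbb N$, under reverse inclusion, embeds into the poset of solutions with intuitionistic fragment $L$. In particular, there are exactly $2^{\aleph_0}$ such solutions.
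\end{cor}

\begin{proof}
For a set $X$ of positive integers, let $\Q_X$ consist of the reducts of finite disjoint unions of one-point patterns and patterns $Q_m$ with $m\in X$. This class is closed, and it grows with $X$. By Theorem~\ref{thm:greatest}, it suffices to show that $Q_n\in\Q_X$ implies $n\in X$.

Let $f$ exhibit $Q_n$ as a reduct of such a union, and choose $q$ with $f(q)=\mathrm{bot}$. Then $f[\up q]=Q_n$, so we can choose $q_0,\dots,q_n\ge q$ with $f(q_i)=i$. These elements are distinct and lie in one component. As $f$ is monotone, $q_i$ and $q_{i+1}$ are incomparable. Hence the component is some $Q_m$ with $m\in X$, and the $q_i$ form a run of consecutive integers. Both $q_0$ and $q_n$ have weight at least $3$, so they are $0$ and $m$ in some order. Therefore $n=m$.
\end{proof}

Our second consequence concerns the top of the poset of solutions. Let $\Med$ be the modal logic of the Medvedev frames. It is skeletal, and it is a solution \cite{Pru,BF}. By Theorem~\ref{thm:spectrum} it contains every solution. Medvedev frames are closed under $\circledast$, so each $\Lambda(\Med,\Q)$ is the logic of a class of finite frames. Let $P_2$ be the two-element chain whose lower element $p$ has weight $2$, and let $\Q_2$ be the least closed class containing it.

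\begin{cor}
A solution omits the Grzegorczyk axiom $\Box(\Box(s\to\Box s)\to s)\to s$ if and only if it is contained in the solution $\Lambda(\Med,\Q_2)$.
\end{cor}

\begin{proof}
The frame $\M(P_2)$ has a proper cluster, so $\Lambda(\Med,\Q_2)$ omits the axiom. Conversely, let a canonical point $z$ of a solution $\Lambda'$ refute it. Above $z$, every point satisfying $\neg s$ sees one satisfying $s\wedge\D\neg s$, and vice versa. Substitute these two formulas for $s_{p,0}$ and $s_{p,1}$. Then $z$ satisfies the resulting instance of $\gamma_p$, so $\delta(P_2)$ is consistent. By Theorem~\ref{thm:spectrum}, $\Sp(\Lambda')\supseteq\Q_2$. Also $\Lambda'^s\subseteq\Med^s=\Med$, so Theorem~\ref{thm:greatest} applies.
\end{proof}

\section{Related Work}

\subsection{Existence and uniqueness}
The existence of solutions is due to Prucnal \cite{Pru} and, by another method, to Bacon and Fine \cite{BF}. The closest earlier work is that of Feng and Zhang \cite{FZ}, who proved non-uniqueness for Problem 42; their method is adapted to substitutional implication in \cite{N41}. We claim no novelty for non-uniqueness itself, nor for the idea, common to these papers, of turning a countermodel into a substitution. Our results concern the constraints that hold in \emph{every} solution, and existence over \emph{every} solution of Problem 41. The latter generality is not vacuous, since \cite{NU} shows that Medvedev's logic is not the only such fragment. That paper also uses an intuitionistic axiom providing common predecessors, which is related in spirit to (J).

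\subsection{Medvedev frames and their products}
When $P$ is an antichain, the map $\varphi$ of Lemma~\ref{lem:coverM} sends a point to the set of final colours that it sees. This is the map behind the structural completeness of Medvedev's logic and the Levin--Maksimova maximality theorem; see the exposition by P\v{r}enosil \cite{Pre}. Schemes (R) and (H) are relatives of the Kreisel--Putnam axiom, which plays the corresponding role there. Products of frames with the top point removed are studied by Xiao \cite{Xia}. Our $\circledast$ is a version for general frames, in which clusters remain visible only on the axes.

\subsection{Subframes and projective substitutions}
Reducts are weighted versions of cofinal subreductions, and $\delta(P)$ is modelled on the subframe formulas of Fine \cite{Fin} and Zakharyaschev \cite{Zak}, who also obtained continuum many logics from antichains of frames. The substitutions in Proposition~\ref{prop:criterion} and Lemma~\ref{lem:H} keep a valuation on an up-set and make it constant elsewhere. They belong to the tradition of Prucnal's trick and of Ghilardi's work on projective formulas \cite{Ghi}.

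\section{Conclusions}\label{sec:conclusions}

We have determined which configurations of clusters McKinsey's clause can permit, and shown that the answer is the same over every solution of Problem 41. Two questions remain open.

\subsection*{Skeletons}
We do not know whether the skeleton of a solution is always a solution. If it is, then the Main Theorem lists all pairs of invariants that occur. The obstacle is that a substitution witnessing (SC) may make essential use of clusters.

\subsection*{A least solution}
We also do not know whether there is a least solution, or even whether any two solutions contain a common one. Lemma~\ref{lem:cover} reduces the second question to showing that the logic of the products of their frames covers each factor.

\end{document}
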